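\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\Aff{\mathbb{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cI{\mathcal{I}}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}
\newcommand\cX{\mathcal{X}}
\newcommand\et{\text{\rm \'et}}
\newcommand\ket{\text{\rm k\'et}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Homeo}{Homeo}
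\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\GL}{GL}

\title{Galois symmetry on the homeomorphism groups of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the homeomorphism group of a smooth, complete, simply-connected spin variety of dimension at least $3$ changes under Galois conjugation. We prove that the $p$-completion of its identity component is preserved by every automorphism of $\CC$ that fixes the maximal pro-$p$ extension of $\QQ(\mu_{2p})$ unramified outside $p$. Hence two simply-connected conjugates over a number field $K$ have isomorphic groups $\pi_k\Homeo$ for all $k\geq 1$, away from the primes ramified in $K$. For many fields $K$ this holds at all primes, even though the conjugates may have non-isomorphic real cohomology rings. We also prove that, away from $\ell$, these groups are determined by a good reduction of the variety modulo $\ell$.
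\end{abstract}

\maketitle

\section{Introduction}

Applying a field automorphism $\sigma$ of $\CC$ to the equations of a smooth complex variety $X$ gives a second variety $X^\sigma$. The two manifolds of complex points have the same profinite homotopy type \cite{AM}. They can have different fundamental groups \cite{Serre}, and they can have different real cohomology rings \cite{Charles}, even when they are simply-connected \cite{Schreieder}. It is therefore a delicate matter to decide which invariants of the manifold $X$ are algebraic.

Sullivan asked for an analysis of the action of $\Gal(\overline\QQ/\QQ)$ on the manifold structures of varieties in a profinite homotopy type \cite[p.~271, Problem 4]{Sullivan}. Hu \cite{Hu} treats this problem by means of profinite normal invariants, on which the action factors through $\widehat\ZZ^\times$.

A set of manifolds is the set of components of a moduli space, and the component of $X$ in that space is $B\Homeo(X)$. In this paper we take up Sullivan's problem for the higher homotopy groups of the moduli space, that is, for families of manifolds. Normal invariants do not suffice here. Surgery and algebraic $K$-theory describe $\pi_k\Homeo(X)$ only in a range of degrees bounded in terms of $\dim X$. For simply-connected $X$ of complex dimension at least $3$ these groups are finitely generated \cite{BKK}, but they are almost never known. Nevertheless, we can compare them for $X$ and $X^\sigma$ in all degrees.

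For a prime $p$, let $\Omega_p\subset\CC$ be the maximal pro-$p$ extension of $\QQ(\mu_{2p})$ unramified outside $p$. It is Galois over $\QQ$, and its maximal abelian subfield is $\QQ(\mu_{p^\infty})$. We write $\Homeo_0$ for the identity component of a homeomorphism group. A variety is \textbf{spin} if its first Chern class is divisible by $2$, as is the case for Calabi--Yau and hyperk\"ahler varieties. A short form of our result is the following (see Theorem \ref{main} for the full statement).

\begin{theorem}\label{intro-main}
Let $X$ be a smooth complete complex variety of dimension at least $3$, and let $\sigma$ be an automorphism of $\CC$ which fixes $\Omega_p$ pointwise. Assume that $X$ and $X^\sigma$ are simply-connected and spin. Then
\[
\Homeo_0(X)^\wedge_p\simeq\Homeo_0(X^\sigma)^\wedge_p .
\]
\end{theorem}

The fields $\Omega_p$ are small enough that a given number field meets only finitely many of them nontrivially. This gives a statement with no condition on $\sigma$ (see Theorem \ref{number-field}).

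\begin{corollary}\label{intro-cor}
Let $X_1,X_2$ be the complex varieties obtained from a smooth complete variety of dimension at least $3$ over a number field $K$ by two embeddings of $K$. Assume that they are simply-connected and spin. If $\Delta$ is the discriminant of $K$, then
\[
\pi_k\Homeo(X_1)\otimes\ZZ[1/\Delta]\cong\pi_k\Homeo(X_2)\otimes\ZZ[1/\Delta]\qquad\text{for all }k\geq1 .
\]
If the Galois closure of $K$ has no nontrivial abelian subfield of prime power conductor, then $\pi_k\Homeo(X_1)\cong\pi_k\Homeo(X_2)$ for all $k\geq 1$.
\end{corollary}

These isomorphisms do not come from an equivalence of the manifolds. Example \ref{example} gives two conjugate projective varieties with non-isomorphic real cohomology rings and with isomorphic $\pi_k\Homeo$ for every $k\geq1$.

The same method gives two further results. For $p\neq\ell$, the space $\Homeo_0(X)^\wedge_p$ is determined by a good reduction of $X$ in characteristic $\ell$. For simply-connected affine varieties, spin or not, Theorem \ref{intro-main} holds for the classifying spaces $B\Diff_0$ and $B\Homeo_0$.

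The proof rests on two earlier developments. The first is the convergence theorem of Krannich and Kupers for topological embedding calculus \cite{KK}. Together with the Alexander trick, it expresses $\Homeo_0(X)$ through the spaces of embeddings of discs in $X$; Mezher \cite{Mezher} used this to study mapping class groups. The second is the logarithmic model of the configuration category of a variety, due to Boavida de Brito, Horel and Kosanovi\'c \cite{BHK}; see also \cite{Vaintrob,DPP,Lindstrom}. Galois symmetry has previously been applied to the embedding tower for long knots \cite{BH} and to the stable cohomology of moduli spaces of manifolds \cite{GRW}.

The difficulty lies in joining the two. A Galois automorphism moves the discs as well as the variety, so it only identifies the embedding data of $X$ with a twisted form of the data of $X^\sigma$. The topological theory involves the group $\Top(2n)$ of homeomorphisms of $\RR^{2n}$, and we know no way to extend the twist to it. We remove the twist instead. We construct a model of the category of discs with complex frames over the ring $R$ of $p$-integers of $\Omega_p$, and show that its $p$-adic homotopy type is the same over $R$ as over $\CC$. This trivializes the twist together with all its higher coherences. After that we can enlarge the structure group from $\GL_n(\CC)$ to $\Top(2n)$.

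Our results leave three cases open: the finitely many primes with $K\cap\Omega_p\neq\QQ$, complete varieties which are not spin, and diffeomorphism groups of complete varieties, which we treat only after removing a point. We make no claim about $\pi_0\Homeo(X)$.

\section{Disc-presheaves and their $p$-completions}

We work with $\infty$-categories, and all limits, colimits and fibers of spaces are homotopy invariant. Fix a prime $p$. Let $L$ be the Bousfield localization of spaces at $H_*(-;\FF_p)$. It acts on each component separately, and it is $p$-completion on nilpotent spaces. We apply $L$ to diagrams objectwise.

We use the following standard fact \cite[\S4.4, \S11.2]{MP}. Call a map $Y\to Y'$ a \textbf{componentwise completion} if every component of $Y$ is nilpotent of finite type and maps by a $p$-completion to the corresponding component of $Y'$. The space $Y'$ may have further components.

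\begin{lemma}\label{pullback}
A homotopy pullback of componentwise completions is a componentwise completion.
\end{lemma}

Let $d=2n\geq6$. The superscript $c$ stands for either $o$ (smooth) or $t$ (topological). Let $\Disc^c$ be the category of finite disjoint unions of copies of $\RR^d$, with the spaces of smooth or topological embeddings as morphisms. A smooth $d$-manifold $M$ defines a presheaf
\[
E^c_M=\Emb^c(-,M)
\]
on $\Disc^c$. Both presheaves are the colimit of the representable presheaves $E^c_U$, where $U$ runs over the open subsets of $M$ diffeomorphic to a finite disjoint union of discs. So the left Kan extension along $j:\Disc^o\to\Disc^t$ satisfies $j_!E^o_M\simeq E^t_M$, naturally in $M$ (see \cite[Section 5]{KK}). Colimits preserve mod $p$ homology equivalences, and hence
\begin{equation}\label{kan}
LE^t_M\simeq Lj_!LE^o_M .
\end{equation}

Suppose that $M$ is simply-connected and of finite type. The ordered configuration spaces $\Conf_k(M)$ then have the same two properties. The value of $E^c_M$ on $k$ discs is a principal fibration over $\Conf_k(M)$ with group $O(d)^k$ or $\Top(d)^k$. The homotopy groups of $\Top(d)$ are finitely generated \cite{Kupers}. Thus all components of all values of $E^c_M$ are nilpotent of finite type.

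\begin{definition}
Two smooth $d$-manifolds $M,M'$ are \textbf{$p$-adically Disc-equivalent} if $LE^o_M\simeq LE^o_{M'}$ as presheaves on $\Disc^o$.
\end{definition}

\begin{definition}
A smooth $d$-manifold is \textbf{admissible} if it is the interior of a compact manifold $W$ such that $W$ and $\partial W$ are nonempty, connected and simply-connected, and are either both spin or both not spin.
\end{definition}

The complement of a point in a closed simply-connected spin manifold is admissible. So is a smooth simply-connected affine variety of dimension $n\geq3$. Indeed, it is the interior of a compact $W$ with handles of index at most $n$, so $(W,\partial W)$ is $2$-connected.

For admissible manifolds the inclusion $\partial W\subset W$ is an equivalence on tangential $2$-types. Hence the following is a special case of the convergence theorem of \cite[Section 6]{KK}; see also \cite[Theorem 4.1]{KupersSurvey}.

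\begin{theorem}[Krannich--Kupers]\label{convergence}
If $M$ is admissible and $N$ is a smooth $d$-manifold, then $\Emb^c(M,N)\to\Map(E^c_M,E^c_N)$ is an equivalence for $c=o,t$.
\end{theorem}

We need a $p$-complete form of this theorem, whose proof is given in Section \ref{completion-section}.

\begin{proposition}\label{completion}
\begin{enumerate}
\item If $M$ is admissible, then
\[
B\Diff_0(M)^\wedge_p\simeq B\Aut_0(LE^o_M),\qquad B\Homeo_0(M)^\wedge_p\simeq B\Aut_0(LE^t_M).
\]
\item If $X$ is a closed, smooth, simply-connected spin $d$-manifold and $x\in X$, then $\Homeo_0(X)^\wedge_p$ is equivalent to the component of the inclusion in $\Map(LE^t_{X-x},LE^t_X)$.
\end{enumerate}
The homotopy groups of $\Diff_0(M)$, $\Homeo_0(M)$ and $\Homeo_0(X)$ are finitely generated.
\end{proposition}

Here the automorphism groups of an open manifold carry the weak topology, with no condition on supports.

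\begin{lemma}\label{puncture}
Let $X$ be a closed, smooth, simply-connected $d$-manifold. Up to equivalence, the map $LE^c_{X-x}\to LE^c_X$ depends only on $LE^o_X$.
\end{lemma}

\begin{proof}
For a presheaf $E$ on $\Disc^o$ and a point $e\in E(\RR^d)$, let $E_e(U)$ be the fiber over $e$ of $E(U\sqcup\RR^d)\to E(\RR^d)$. Restriction to $U$ gives a map of presheaves $E_e\to E$.

Let $E=E^o_X$ and $x=e(0)$. Replacing the last disc by its center and its frame identifies $E_e\to E$ with $E^o_{X-x}\to E^o_X$. Each component of $E(U\sqcup\RR^d)$ maps to a component of $E(\RR^d)$ with connected fibers. Lemma \ref{pullback} therefore gives $L(E_e)\simeq(LE)_e$. Every component of $LE(\RR^d)$ contains an actual embedding, and $\Diff(X)$ acts transitively on $X$, so the choice of $e$ does not matter. This proves the case $c=o$, and \eqref{kan} gives the case $c=t$.
\end{proof}

\section{Main Theorems}

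Galois conjugation and reduction modulo a prime can be treated together.

\begin{definition}\label{related}
Two smooth complex varieties $X,X'$ are \textbf{$p$-related} if one of the following holds.
\begin{enumerate}
\item[(I)] $X'\cong X^\sigma$ for an automorphism $\sigma$ of $\CC$ which fixes $\Omega_p$ pointwise.
\item[(II)] There is a valuation ring $V$ of $\CC$, with residue characteristic $\ell\neq p$, such that $X$ and $X'$ are the generic fibers of smooth proper $V$-schemes whose special fibers are isomorphic over the residue field.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Let $X,X'$ be $p$-related, smooth, simply-connected complex varieties of dimension $n\geq3$.
\begin{enumerate}
\item If they are complete and spin, then $\Homeo_0(X)^\wedge_p\simeq\Homeo_0(X')^\wedge_p$ as spaces. Moreover, for $x\in X$ and $x'\in X'$,
\begin{align*}
B\Homeo_0(X-x)^\wedge_p&\simeq B\Homeo_0(X'-x')^\wedge_p,\\
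B\Diff_0(X-x)^\wedge_p&\simeq B\Diff_0(X'-x')^\wedge_p .
\end{align*}
\item If they are admissible, for instance affine, then
\[
B\Homeo_0(X)^\wedge_p\simeq B\Homeo_0(X')^\wedge_p,\qquad B\Diff_0(X)^\wedge_p\simeq B\Diff_0(X')^\wedge_p .
\]
\end{enumerate}
\end{theorem}

By Proposition \ref{completion}, Lemma \ref{puncture} and \eqref{kan}, every space in this theorem depends only on $LE^o_X$ or $LE^o_{X'}$. So the theorem follows from the next lemma, which needs no spin assumption.

\begin{lemma}\label{key}
Smooth simply-connected complex varieties of dimension $n\geq3$ which are $p$-related are $p$-adically Disc-equivalent.
\end{lemma}

Section \ref{key-section} contains the proof. We first draw the consequence for number fields. Since $\Omega_p/\QQ$ is Galois, the condition $K\cap\Omega_p=\QQ$ does not depend on an embedding of the number field $K$.

\begin{theorem}\label{number-field}
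Let $X_1,X_2$ be obtained from a smooth complete variety of dimension at least $3$ over a number field $K$ by two complex embeddings. Assume that they are simply-connected and spin. Let $N$ be the product of the primes $p$ with $K\cap\Omega_p\neq\QQ$. Then $\Homeo_0(X_1)^\wedge_p\simeq\Homeo_0(X_2)^\wedge_p$ for all $p\nmid N$, and
\[
\pi_k\Homeo(X_1)\otimes\ZZ[1/N]\cong\pi_k\Homeo(X_2)\otimes\ZZ[1/N]\qquad\text{for all }k\geq1.
\]
If $p\mid N$, then the Galois closure of $K$ meets $\QQ(\mu_{p^\infty})$ nontrivially. In particular, $N$ divides the discriminant of $K$.
\end{theorem}

\begin{proof}
If $K\cap\Omega_p=\QQ$, then $K$ and $\Omega_p$ are linearly disjoint. So $\Aut(\CC/\Omega_p)$ acts transitively on the embeddings of $K$, and $X_1,X_2$ are $p$-related. Theorem \ref{main} gives the equivalence. The homotopy groups are finitely generated, so their $p$-completions for $p\nmid N$ determine them after inverting $N$.

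Suppose that $p\mid N$, and let $\widetilde K$ be the Galois closure. Then $\widetilde K\cap\Omega_p$ is a nontrivial solvable Galois extension of $\QQ$, unramified at all finite primes other than $p$. It has a nontrivial abelian subfield, which lies in $\QQ(\mu_{p^\infty})$ by the Kronecker--Weber theorem. Hence $p$ ramifies in $\widetilde K$, and so in $K$.
\end{proof}

Theorems \ref{main} and \ref{number-field} contain Theorem \ref{intro-main} and Corollary \ref{intro-cor}.

\section{Proof of Lemma \ref{key}}\label{key-section}

We encode $E^o_X$ in a map of diagrams of simply-connected spaces, realize this map by log schemes, and then change the base. The diagram for $X$ is the one in \cite{BHK}. We also need a universal diagram over a ring of integers and a map to it, so we give the construction in full.

\subsection*{The topological diagrams}

For a finite set $A$, let $F(A)$ be the Fulton--MacPherson compactification of $\Conf_A(\CC^n)$ modulo translations and positive dilations. It is a point if $|A|\leq1$. These spaces form an operad with an action of $\GL_d(\RR)$.

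Let $H$ be $\GL_n(\CC)$ or $\GL_d(\RR)$. The operad $F\rtimes H$ defines a category $\cD_H$ whose objects are finite sets. A morphism $I\to J$ consists of a map $f:I\to J$, a point of $\prod_{x\in J}F(f^{-1}x)$ and an element of $H^I$. Let $E_H(I)$ be the Axelrod--Singer compactification of $\Conf_I(X)$ with a frame at each point, the frames being complex or real according to $H$. This is a presheaf on $\cD_H$. For $H=\GL_d(\RR)$, the pair $(\cD_H,E_H)$ is equivalent to $(\Disc^o,E^o_X)$ by \cite[Section 2]{Turchin}. Let $\cC_X\to\cD_H$ be the right fibration classified by $E_H$.

A \textbf{chain} is a sequence of maps of finite sets $\alpha=(I_0\to\cdots\to I_k)$. Chains form the category of simplices of the nerve of a skeleton of finite sets. For an $\infty$-category $\cC$ over finite sets, let $\cC(\alpha)$ be the space of lifts of $\alpha$ to $\cC$. The diagram $\cC(-)$ determines $\cC$ functorially, because the Segal space $[k]\mapsto\coprod_\alpha\cC(\alpha)$ presents it (compare \cite[Section 2]{BW}). Put
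\[
P(\alpha)=\prod_{i=1}^k\ \prod_{x\in I_i}F(\text{preimage of $x$ in }I_{i-1}).
\]
Then
\begin{equation}\label{chains}
\cD_H(\alpha)\simeq P(\alpha)_{hH^{I_k}},\qquad
\cC_X(\alpha)\simeq\bigl(P(\alpha)\times E_H(I_k)\bigr)/H^{I_k}.
\end{equation}
Indeed, $\cD_H(\alpha)$ is the homotopy quotient of the space $P(\alpha)\times H^{I_0}\times\cdots\times H^{I_{k-1}}$ of composable morphisms by $H^{I_0}\times\cdots\times H^{I_k}$, and the first $k$ factors cancel. The same argument applies to $\cC_X(\alpha)$, where the remaining action is free. The simplicial operators are given by operad composition, the presheaf structure, and the homomorphisms $H^{I_k}\to H^{I_i}$ induced by $I_i\to I_k$.

The second formula shows that $\cC_X$ is the same for both groups $H$. In other words, $E^o_X$ is the left Kan extension of $E_{\GL_n(\CC)}$. From now on $H=\GL_n(\CC)$, and we write $\cD=\cD_H$ and $E=E_H$. All the spaces $\cD(\alpha)$ and $\cC_X(\alpha)$ are then simply-connected and of finite type.

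\begin{lemma}\label{reduction}
If the diagrams $L\cC_X(-)$ and $L\cC_{X'}(-)$ are equivalent over $L\cD(-)$, then $X$ and $X'$ are $p$-adically Disc-equivalent.
\end{lemma}

\begin{proof}
Let $\cC^\sharp_X\to\cD$ be the right fibration classified by $LE$. Then $\cC^\sharp_X(\alpha)$ is the fiberwise completion of $\cC_X(\alpha)\to\cD(\alpha)$. So $L\cC_X^\sharp(\alpha)\simeq L\cC_X(\alpha)$. Since the base is simply-connected and the fiber is connected, Lemma \ref{pullback} shows that the natural map
\[
\cC^\sharp_X(\alpha)\longrightarrow\cD(\alpha)\times_{L\cD(\alpha)}L\cC_X(\alpha)
\]
is an equivalence. The hypothesis therefore gives $\cC^\sharp_X\simeq\cC^\sharp_{X'}$ over $\cD$. Thus the presheaves $LE$ of $X$ and $X'$ are equivalent. Now apply left Kan extension to $\Disc^o$ and then $L$, as in \eqref{kan}.
\end{proof}

\subsection*{The logarithmic diagrams}

Let $X\to S$ be smooth, separated and finitely presented, of relative dimension $n$. For a finite set $\Lambda$, let $X[\Lambda]$ be the algebraic Fulton--MacPherson space. We use the following properties, which are proved in \cite{FM}; see \cite{CGK} for a general base.
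\begin{itemize}
\item $X[\Lambda]$ is the closure of $\Conf_\Lambda(X)$ in the fiber product of the blow-ups of $X^\Lambda$ along the diagonals $\Delta_A$, for $A\subset\Lambda$ with $|A|\geq2$. It is smooth over $S$ and commutes with base change.
\item The boundary is a relative simple normal crossings divisor $\bigcup_A D_A$. If $D_A$ meets $D_B$, then $A$ and $B$ are disjoint or comparable.
\item The ideal of $\Delta_A$ pulls back to $\cI_A=\mathcal O(-\sum_{B\supseteq A}D_B)$.
\end{itemize}
Give $X[\Lambda]$ the log structure defined by the $D_A$, and give its closed subschemes the induced log structures. For $\Lambda'\subset\Lambda$, the projection $X[\Lambda]\to X[\Lambda']$ pulls $D_B$ back to $\sum_{A\cap\Lambda'=B}D_A$. In particular, it is a log morphism.

\begin{lemma}\label{rigidity}
Let $Z\subset X[\Lambda]$ be open, and let $Z_0\subset Z$ be a closed subscheme with ideal $J$. Let $u,u':Z\to Y[\Lambda']$ be log morphisms, with $Y$ smooth and separated over $S$, which induce the same map $Z_0\to Y^{\Lambda'}$. Suppose that, near $Z_0$,
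\[
u^*g-u'^*g\in J\cdot u^*\cI_B
\]
for every $B\subset\Lambda'$ with $|B|\geq 2$ and for local generators $g$ of the ideal of $\Delta_B$. Then $u=u'$ on $Z_0$ as log morphisms.
\end{lemma}

\begin{proof}
Work near a point of $Z_0$. Choose a generator $g_B$ such that $u^*g_B$ generates $u^*\cI_B$. Then $u'^*g_B/u^*g_B$ is a unit congruent to $1$ modulo $J$. The two pullbacks of each blow-up coordinate $g/g_B$ agree modulo $J$, so the maps of schemes agree on $Z_0$. By the formula for $\cI_B$, the $g_B$ and the units generate the group completion of the log structure of $Y[\Lambda']$. Their two pullbacks to the log structure of $Z_0$ agree.
\end{proof}

Let $\alpha$ be a chain. A \textbf{leaf} of $\alpha$ is an element of $I_0\sqcup\cdots\sqcup I_k$ with no preimage. Let $\Lambda(\alpha)$ be the set of leaves. For $x\in I_i$, let $\Lambda_x$ be the nonempty set of leaves which equal $x$ or eventually map to $x$. Define
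\[
X(\alpha)=\bigcap_{x:\ |\Lambda_x|\geq2}D_{\Lambda_x}\ \subset\ X[\Lambda(\alpha)].
\]

Let $\beta$ be obtained from $\alpha$ by a simplicial operator. A leaf $y$ of $\beta$ is an element of $\alpha$, and for distinct leaves $y$ the sets $\Lambda_y\subset\Lambda(\alpha)$ are disjoint. Choose $s(y)\in\Lambda_y$. The projection along the injection $s:\Lambda(\beta)\to\Lambda(\alpha)$ restricts to a log morphism $X(\alpha)\to X(\beta)$.

This morphism does not depend on $s$. To see this, let $s$ and $s'$ differ only at $y$. Work near a point $z\in X(\alpha)$, and let $J$ be the ideal of $D_{\Lambda_y}$. Let $B\subset\Lambda(\beta)$ contain $y$ and some other leaf. If $z\in D_C$ and $C\supseteq s(B)$, then $C$ meets $\Lambda_y$ and is not contained in it, so $C\supsetneq\Lambda_y$. Hence $\cI_{\Lambda_y}\subset J\cdot\cI_{s(B)}$ near $z$. The two maps to $X^{\Lambda(\beta)}$ agree modulo $\cI_{\Lambda_y}$, and the two maps to $X^B$ are equal if $y\notin B$. So Lemma \ref{rigidity} applies. A composite of such choices is again such a choice, and therefore $X(-)$ is a diagram of log schemes.

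Next we construct the universal diagram. Let $T_\Lambda\subset\Aff^n[\Lambda]$ be the fiber over the origin of $(\Aff^n)^\Lambda$. It is a proper log scheme over $\ZZ$ with an action of $\GL_n$. For $r\in I_k$, let $T(\alpha)_r$ be the intersection of $T_{\Lambda_r}$ with the divisors $D_{\Lambda_x}$, where $x$ lies over $r$ and $|\Lambda_x|\geq2$. Put
\[
T(\alpha)=\prod_{r\in I_k}T(\alpha)_r,
\]
with its action of $\GL_n^{I_k}$. The same projections, and the same argument, make the pairs $(T(\alpha),\GL_n^{I_k})$ into a diagram.

Let $X^{fr}(\alpha)\to X(\alpha)$ be the $\GL_n^{I_k}$-torsor of tangent frames at the points indexed by $I_k$.

\begin{lemma}\label{tangent}
There are equivariant log morphisms $X^{fr}(\alpha)\to T(\alpha)_S$, natural in $\alpha$ and compatible with base change.
\end{lemma}

\begin{proof}
Let $|\Lambda|\geq2$. In $\Aff^n[\Lambda]$, translation identifies the log scheme $D_\Lambda$ with $\Aff^n\times T_\Lambda$. So \'etale coordinates $\phi:U\to\Aff^n_S$ on an open set $U\subset X$ identify $D_\Lambda\subset U[\Lambda]$ with $U\times T_\Lambda$.

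Let $\phi'$ be another system of coordinates, and let $\gamma=d\phi'\circ d\phi^{-1}:U\to\GL_n$. Fix $a\in\Lambda$. Near $D_\Lambda$, consider the two maps to $\Aff^n[\Lambda]$ with coordinates
\[
\phi'(x_b)-\phi'(x_a)\qquad\text{and}\qquad\gamma(x_a)\bigl(\phi(x_b)-\phi(x_a)\bigr),\qquad b\in\Lambda .
\]
By Taylor's formula, the entries of
\[
\phi'(x_b)-\phi'(x_{b'})-\gamma(x_a)\bigl(\phi(x_b)-\phi(x_{b'})\bigr)
\]
lie in $\cI_\Lambda\cdot\cI_{\{b,b'\}}$. By Lemma \ref{rigidity}, the two maps agree on $D_\Lambda$. So the two trivializations differ by $\gamma$. That is, the log scheme $D_\Lambda$ is the bundle with fiber $T_\Lambda$ associated to the frame bundle of $X$.

For $r\in I_k$, project $X(\alpha)$ to $D_{\Lambda_r}\subset X[\Lambda_r]$ and use the frame at $r$ to map to $T(\alpha)_r$. If $|\Lambda_r|=1$, the target is a point. Naturality holds because the projections commute with the maps induced by coordinates.
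\end{proof}

Suppose that $S=\Spec\CC$. The Kato--Nakayama space of $X[\Lambda]$ is the Axelrod--Singer compactification, compatibly with strata and with forgetting points \cite{BHK}. So the Kato--Nakayama space of $X(\alpha)$ is the face in which the subsets $\Lambda_x$ have collided. Inserting infinitesimal configurations identifies this face with the quotient $\cC_X(\alpha)$ in \eqref{chains}. In the same way $T(\alpha)$ gives $P(\alpha)$, and the morphism of Lemma \ref{tangent} gives the projection
\begin{equation}\label{KN}
P(\alpha)\times E(I_k)\longrightarrow P(\alpha).
\end{equation}
These identifications respect the simplicial operators, because operad composition is insertion, and composition with $F(\emptyset)$ forgets a point.

\subsection*{Change of base}

Assume that $p$ is invertible on $S$. We need three results. Let $Y$ be a fine and saturated log scheme over $S$, with characteristic sheaf $\overline M$.
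\begin{enumerate}
\item[(a)] For the projection $\varepsilon:Y_{\ket}\to Y_{\et}$ from the Kummer \'etale site, there is a natural isomorphism $R^q\varepsilon_*\FF_p\cong\bigwedge^q(\overline M^{gp}\otimes\FF_p)(-q)$ \cite[Theorem 2.4]{KN}.
\item[(b)] If $Y$ is of finite type over $\CC$, the natural comparison identifies $R\Gamma(Y_{\ket},\FF_p)$ with the cochains on its Kato--Nakayama space \cite[Theorem 0.2]{KN}. It is induced by morphisms of topoi, so it respects the $E_\infty$-structures.
\item[(c)] For a connected nilpotent space $Z$ of finite type, the natural map from $Z$ to the space of $E_\infty$-$\FF_p$-algebra maps $C^*(Z;\FF_p)\to\overline\FF_p$ is a $p$-completion \cite{Mandell}.
\end{enumerate}
For a log scheme $Y$ with an action of a group scheme $G$, let $\Pi(Y,G)$ be the space of $E_\infty$-$\FF_p$-algebra maps
\[
\lim_{[m]\in\Delta}R\Gamma\bigl((Y\times G^m)_{\ket},\FF_p\bigr)\longrightarrow\overline\FF_p ,
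\]
where the limit is taken over the bar construction. Lemma \ref{tangent} gives a map of diagrams of spaces
\[
\cP_X(\alpha)=\Pi\bigl(X^{fr}(\alpha),\GL_n^{I_k}\bigr)\longrightarrow\cT_S(\alpha)=\Pi\bigl(T(\alpha)_S,\GL_n^{I_k}\bigr).
\]
It is functorial for base change. For a simply-connected complex variety $X$, facts (b) and (c), with \eqref{chains} and \eqref{KN}, give an equivalence
\begin{equation}\label{comparison}
(\cP_X\to\cT_\CC)\ \simeq\ \bigl(L\cC_X(-)\to L\cD(-)\bigr).
\end{equation}
The identification of the targets does not depend on $X$.

By a \textbf{closed stratum} of $X(\alpha)$ or $T(\alpha)$ we mean its intersection with any collection, possibly empty, of the divisors $D_A$.

\begin{lemma}\label{strata}
Let $S'\to S$ be a morphism of schemes over $\ZZ[1/p,\mu_p]$. If $H^*_{\et}(Z;\FF_p)\to H^*_{\et}(Z_{S'};\FF_p)$ is an isomorphism for every closed stratum $Z$ of every $X(\alpha)$, then $\cP_{X_{S'}}\to\cP_X$ is an equivalence. The same holds for $T(\alpha)_S$ and $\cT_{S'}\to\cT_S$.
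\end{lemma}

\begin{proof}
Each term $Y$ of the bar construction is an iterated frame bundle over $X(\alpha)$ or $T(\alpha)_S$, with the pulled back log structure. Its sheaf $\overline M^{gp}$ is the sum of the constant sheaves $\ZZ$ on the preimages of the $D_A$. By (a), $R^q\varepsilon_*\FF_p$ is a sum of constant sheaves on iterated frame bundles over closed strata, compatibly with base change.

A frame bundle is a tower of affine space bundles and complements of zero sections in vector bundles. By homotopy invariance and the Gysin sequence, the hypothesis passes from $Z$ to any iterated frame bundle over $Z$. The Leray spectral sequence of $\varepsilon$ now shows that base change preserves $R\Gamma(Y_{\ket},\FF_p)$.
\end{proof}

Let $R$ be the integral closure of $\ZZ[1/p]$ in $\Omega_p$. The following classical fact is the reason for our choice of $\Omega_p$.

\begin{lemma}\label{acyclic}
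$H^q_{\et}(\Spec R;\FF_p)=0$ for $q>0$.
\end{lemma}

\begin{proof}
The ring $R$ is the union of the rings $\mathcal O_K[1/p]$ for number fields $\QQ(\mu_{2p})\subset K\subset\Omega_p$. These fields are totally imaginary, so the groups vanish for $q\geq3$ \cite[II.2]{Milne}. For $q=1$ the claim is the maximality of $\Omega_p$.

For $q=2$, the Kummer sequence reduces the claim to $\mathrm{Pic}(R)/p=0$ and $\mathrm{Br}(R)[p]=0$. By the principal ideal theorem, the $p$-part of the class group of $K$ dies in the $p$-Hilbert class field, which lies in $\Omega_p$. A Brauer class of $\mathcal O_K[1/p]$ is determined by its local invariants at the places over $p$. If it has order $p$, these invariants die in $K(\mu_{p^\infty})\subset\Omega_p$.
\end{proof}

\begin{proposition}\label{untwist}
The map $\cT_\CC\to\cT_R$ induced by $R\subset\CC$ is an equivalence of diagrams.
\end{proposition}

\begin{proof}
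Let $\mathcal K$ be the thick subcategory of the derived category of \'etale $\FF_p$-sheaves on $\Spec R$ generated by the constant sheaf. It is closed under tensor products, and it contains all Tate twists because $\mu_p\subset R$. By Lemma \ref{acyclic}, the derived global sections of any object of $\mathcal K$ map by an equivalence to its stalk at $\Spec\CC$.

Let $f:Z\to\Spec R$ be a closed stratum of $T(\alpha)_R$. It is a finite union of locally closed strata, each of which is a product of schemes $\Conf_m(\Aff^n)/(\Aff^n\rtimes\mathbb G_m)$ with $m\geq 2$ \cite{FM,CGK}. Such a scheme is the complement of finitely many linear subspaces in a projective space, and all their nonempty intersections are projective spaces over $R$. Excision and the K\"unneth formula give $Rf_!\FF_p\in\mathcal K$. Since $f$ is proper, proper base change gives $H^*_{\et}(Z;\FF_p)\cong H^*_{\et}(Z_\CC;\FF_p)$. Now apply Lemma \ref{strata}.
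\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
By Lemma \ref{reduction} and \eqref{comparison}, it suffices to show that $\cP_X$ and $\cP_{X'}$ are equivalent over $\cT_\CC$. By Proposition \ref{untwist}, it suffices to show that they are equivalent over $\cT_R$.

\medskip
\textbf{Case I: Galois conjugation.}
Here $X'$ is the base change of $X$ along $\sigma:\Spec\CC\to\Spec\CC$, which is an isomorphism over $\Spec R$. The projections $X'^{fr}(\alpha)\to X^{fr}(\alpha)$ are equivariant isomorphisms of log schemes, natural in $\alpha$. By Lemma \ref{tangent} they commute with the maps to $T(\alpha)_R$. So $\cP_{X'}\simeq\cP_X$ over $\cT_R$.

\medskip
\textbf{Case II: isomorphic reductions.}
The ring $V$ is integrally closed in $\CC$ and contains $1/p$, so it contains $R$. It is strictly henselian, with algebraically closed residue field $\kappa$. Let $\cX$ be a smooth proper model of $X$. The closed strata of $\cX(\alpha)$ are smooth and proper over $V$. By smooth and proper base change, their mod $p$ cohomology restricts isomorphically to both the generic and the special fiber. Lemma \ref{strata} gives equivalences
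\[
\cP_X\xrightarrow{\ \simeq\ }\cP_{\cX}\xleftarrow{\ \simeq\ }\cP_{\cX_\kappa}
\]
over $\cT_R$. The same holds for $X'$, and the two special fibers are isomorphic.
\end{proof}

\section{The completion of embedding spaces}\label{completion-section}

Completion does not commute with infinite limits in general. In our situation, countability forces the relevant towers to be pro-constant. For completions of the finite stages of an embedding tower, compare \cite{BH}.

\begin{proof}[Proof of Proposition \ref{completion}]
In case (1) put $N=M$. In case (2) put $M=X-x$, $N=X$ and $c=t$. In both cases $M$ is admissible. Let $i:M\to N$ be the inclusion, and let $\Gamma$ be $\Diff(N)$ or $\Homeo(N)$ according to $c$.

\medskip
\textbf{Step 1: from automorphisms to embeddings.}
Let $W'\subset M$ be the compact manifold obtained by removing an open collar from $W$. Restriction gives an equivalence $\Emb^c(M,N)\simeq\Emb^c(W',N)$, where topological embeddings of $W'$ are taken to be locally flat. By isotopy extension (\cite{EK} in the topological case), the fiber of $\Gamma\to\Emb^c(W',N)$ over $i$ is the group of automorphisms of $N$ which fix $W'$ pointwise.

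In case (1), this is the group of automorphisms of $\partial W\times[0,\infty)$ relative to the boundary. It is weakly contractible, by translating towards infinity. In case (2), it is $\Homeo_\partial(D^d)$, which is contractible by the Alexander trick. With Theorem \ref{convergence} we obtain
\[
\Gamma_0\simeq\Emb^c(M,N)_i\simeq\Map(E^c_M,E^c_N)_i ,
\]
where the subscripts denote components.

\medskip
\textbf{Step 2: the finite stages.}
For a presheaf $Q$ on $\Disc^c$, let $T_k(Q)$ be the space of maps $E^o_M\to Q|_{\Disc^o}$ after restriction to unions of at most $k$ discs. By adjunction, $\Map(E^c_M,Q)=\lim_kT_k(Q)$.

The restriction of $E^o_M$ to at most $k$ discs is a finite colimit of representable presheaves. This is the handle induction of Weiss \cite[Section 5]{Weiss}, which we recall. Let $A_0,\dots,A_k\subset M$ be disjoint closed sets. Every configuration of at most $k$ points misses one of them. So the restriction of $E^o_M$ is the colimit of those of the manifolds $M-\bigcup_{a\in A}A_a$, over the nonempty subsets $A\subset\{0,\dots,k\}$. Take the $A_a$ to be parallel cocores of a handle of maximal index $q>0$. Each of these manifolds then has fewer $q$-handles than $M$ and none of higher index. We arrive at finite unions of discs. If there are more than $k$ discs, take the $A_a$ to be components.

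Thus $T_k(Q)$ is built from values of $Q$ by finitely many pullbacks, naturally in $Q$. By Lemma \ref{pullback}, the map $T_k(E^c_N)\to T_k(LE^c_N)$ is a componentwise completion.

\medskip
\textbf{Step 3: the limit.}
The sets $\pi_m\Emb^c(M,N)$ are countable for all $m\geq0$. Indeed, the space of families of embeddings parametrized by $S^m$ is separable and metrizable, and families which are sufficiently close near $W'$ are homotopic. In the topological case the latter assertion is \cite{EK}.

Fix $m\geq1$, and put $G_k=\pi_m(T_k(E^c_N),i)$. These are finitely generated nilpotent groups. By the Milnor sequence and Theorem \ref{convergence}, both $\lim G_k$ and $\lim^1G_k$ are countable. For a tower of countable groups, $\lim^1$ is uncountable unless the tower is Mittag-Leffler \cite[Theorem 2]{MM}. So $\{G_k\}$ is pro-isomorphic to the tower of its stable images, whose maps are surjective. If infinitely many of these maps had a nontrivial kernel, the limit would be uncountable. Hence $\{G_k\}$ is pro-constant.

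This holds for all $m\geq 1$. So all $\lim^1$ terms vanish and the constant value is $\pi_m\Gamma_0$. This group embeds in some $G_k$ and is therefore finitely generated. By Step 2, the tower $\{\pi_m(T_k(LE^c_N),i)\}$ is $\{(G_k)^\wedge_p\}$, which is pro-constant with value $\pi_m\Gamma_0\otimes\ZZ_p$. The Milnor sequence now shows that
\[
\Gamma_0\longrightarrow\Map(E^c_M,LE^c_N)_i\simeq\Map(LE^c_M,LE^c_N)_i
\]
induces $p$-completion on all homotopy groups. The source is a connected group of finite type and the target is $L$-local, so this map is a $p$-completion. This proves (2). In case (1) it is a map of monoids under composition, and we pass to classifying spaces.
\end{proof}

\section{An example}

We finish with conjugates to which Theorem \ref{main} applies at every prime and which are not homotopy equivalent. The idea of using two different fields of complex multiplication is due to Charles \cite{Charles}. For simply-connected examples obtained by blowing up, see \cite{Schreieder}.

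\begin{example}\label{example}
There are conjugate, smooth, projective, simply-connected spin varieties $X,X'$ such that the graded rings $H^*(X;\RR)$ and $H^*(X';\RR)$ are not isomorphic, while $\pi_k\Homeo(X)\cong\pi_k\Homeo(X')$ for all $k\geq1$.

Let $Y_1$ and $Y_2$ be the squares of the elliptic curves $y^2=x^3-x$ and $y^2=x^3-1$. Their N\'eron--Severi groups have rank $4$ and signature $(1,3)$. They are spanned by divisors defined over $K_1=\QQ(\sqrt{-1})$ and $K_2=\QQ(\sqrt{-3})$ respectively. On each $Y_j$ choose four very ample line bundles over $K_j$ whose classes are linearly independent. They define a quadratic form $q_j$ on $W=\RR^4$. Let $C_j$ be the component of $\{q_j>0\}$ containing the standard basis. Rational classes are dense in the ample cones, so we can make $q_2$ as close as we like to a positive multiple of $q_1$. We may therefore assume that $C_1\cap(-C_2)=\emptyset$.

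Let $m$ be large and odd. Put $B=\PP^m\times\PP^m\times\PP^m\times Q$, where $Q\supset\PP^m$ is the split quadric of dimension $2m$. The four line bundles embed $Y_j$ in $B$ over $K_j$. Arrange that the projections of $Y_1$ and $Y_2$ to the first factor lie in disjoint rational linear subspaces. Let $X$ be the blow-up of $B$ along $Y_1\sqcup Y_2$. Let $X'$ be the blow-up along $Y_1\sqcup\overline{Y_2}$, where the bar denotes complex conjugation. Both are simply-connected. They are spin because $B$ is spin and the centers have odd codimension $5m-2$.

If $p\neq3$, the field $\Omega_pK_1$ is unramified at $3$. So some $\sigma$ fixes it and moves $\sqrt{-3}$, and then $X^\sigma=X'$. If $p=3$, some $\sigma$ fixes $\Omega_3\supset K_2$ and moves $\sqrt{-1}$. Then $X^\sigma$ is the complex conjugate of $X'$, which is homeomorphic to $X'$. By Theorem \ref{main}, $\Homeo_0(X)^\wedge_p\simeq\Homeo_0(X')^\wedge_p$ for every $p$. The homotopy groups are finitely generated, so they are isomorphic.

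It remains to distinguish the rings. Identify $W$ with $H^2(B;\RR)$, and let $e_1,e_2$ be the exceptional classes. In degrees at most $8$, with real coefficients,
\[
H^*(X)=\mathrm{Sym}(W)\oplus e_1H^*(Y_1)[e_1]\oplus e_2H^*(Y_2)[e_2],
\]
and the last two summands annihilate each other. We recover the following data from the ring.
\begin{itemize}
\item The unordered pair of lines $\RR e_1,\RR e_2$. Two nonzero classes of degree $2$ have product zero only if they span these two lines.
\item The subspace $W=\{w\in H^2: e_1w^3=e_2w^3=0\}$.
\item The $4$-dimensional space $H_j=e_jH^1(Y_j)$, which is the annihilator in $H^3$ of the other exceptional class.
\item The injection $\iota_j:W\to\bigwedge^2H_j\cong e_j^2H^2(Y_j)$ given by $w\mapsto e_j^2w$. It is determined up to a \emph{positive} scalar.
\end{itemize}

Orient $H_j$ so that the wedge pairing has signature $(1,3)$ on $\iota_j(W)$. The resulting form on $W$ is a positive multiple of $q_j$. The negative definite $3$-planes in $\bigwedge^2\RR^4$ form a contractible space, and $\GL_4^+(\RR)$ is connected. So we can orient these planes once and for all, naturally in the oriented $4$-dimensional space.

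Let $w\in W$ have $q_1(w)>0$ and $q_2(w)>0$. Its $q_j$-orthogonal complement maps under $\iota_j$ to such a plane. Putting $w$ first, we obtain an orientation $o_j(w)$ of $W$. The vector $w$ lies in the convex set $C_1\cap C_2$ or in its negative, and $o_j(-w)=-o_j(w)$. Hence the sign $o_1(w)/o_2(w)$ does not depend on $w$. It is an invariant of the ring.

Complex conjugation is a homeomorphism $Y_2\to\overline{Y_2}$, and it acts by $-1$ on $W$. So the data for $X'$ are those for $X$ with $\iota_2$ replaced by $-\iota_2$. This keeps $q_2$ and reverses the orientation of a $3$-plane. The sign therefore changes, and the two rings are not isomorphic. \qed
\end{example}

\end{document}
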